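\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb,dsfont}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\cE{\mathcal{E}}
\def\cS{\mathcal{S}}
\def\cA{\mathcal{A}}
\def\fD{\mathfrak{D}}
\def\ee{e_\varepsilon}
\def\d{{\,\rm d}}
\newcommand\1{{\ensuremath{\mathds 1}}}

\title[The maximal ionization in semiclassical TFDW theory]{The maximal ionization in semiclassical Thomas-Fermi-Dirac-von Weizs\"acker theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the maximal excess charge in Thomas-Fermi-Dirac-von Weizs\"acker theory to leading order in the limit of a small gradient coefficient. It is the optimal energy per unit mass of the liquid drop model times the capacity of the support of the Thomas-Fermi-Dirac density. This holds for atoms and for molecules in which that support has a smooth boundary, with no upper bound on the nuclear charges. Consequently, the ionization conjecture holds in its sharp form $N<Z+1$, for all $Z$, when the gradient coefficient is small enough. The proof rests on an exact representation of the energy in which the atomic cores contribute a constant.
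\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

How many electrons $N$ can a nucleus of charge $Z$ bind? In Schr\"odinger theory, Lieb \cite{Lieb-84} proved $N<2Z+1$, and large atoms were later shown to be asymptotically neutral \cite{LSST,FefSec}. The {\em ionization conjecture} $N\le Z+C$ was proved in Hartree-Fock theory by Solovej \cite{Solovej-03} and in Thomas-Fermi-Dirac-von Weizs\"acker (TFDW) theory by Frank, Nam and Van Den Bosch \cite{FNV}. Recent preprints establish it for TFDW molecules \cite{ChenWu,Wu} and in Schr\"odinger theory \cite{OpenAI}.

These results do not say how large the excess charge is. The sharp form of the conjecture asks for $C=1$; see \cite{Nam-22}. Benguria and Lieb \cite{BenLie} obtained a bound of this quality in Thomas-Fermi-von Weizs\"acker theory, which has no exchange term. In TFDW theory one knows that minimizers exist for $N\le Z$ \cite{Lions} and slightly beyond \cite{LeBris}. In this paper we determine the excess charge in the semiclassical regime of this theory.

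Let nuclei of charges $z_1,\dots,z_K>0$ be placed at distinct points $x_1,\dots,x_K$, and put $Z=\sum_j z_j$ and $V(x)=\sum_j z_j|x-x_j|^{-1}$. The TFDW functional is
$$
\int_{\R^3}\Big(c^{\rm W}|\nabla\sqrt\rho|^2+c^{\rm TF}\rho^{5/3}-c^{\rm D}\rho^{4/3}-V\rho\Big)+\fD(\rho),\qquad \fD(\rho)=\frac12\iint\frac{\rho(x)\rho(y)}{|x-y|}\d x\d y.
$$
We measure lengths in units of $c^{\rm TF}(2/c^{\rm D})^{1/2}$ and charges in units of $(c^{\rm D}/2)^{3/2}$. Up to a constant factor and a multiple of $\int\rho$, the functional becomes
$$
\cE(\rho)=\int_{\R^3}\Big(\eps^2|\nabla\sqrt\rho|^2+F(\rho)-V\rho\Big)+\fD(\rho),\qquad F(t)=t\,(t^{1/3}-1)^2,
$$
with the single parameter $\eps^2=2c^{\rm W}/(c^{\rm TF}c^{\rm D})$. We consider
\begin{equation}\label{eq:problem}
E(N)=\inf\Big\{\cE(\rho)\,:\,\rho\ge0,\ \sqrt\rho\in H^1(\R^3),\ \int\rho=N\Big\}
\end{equation}
and denote by $N_c$ the supremum of all $N$ for which the infimum is attained.

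Two objects enter the answer. The first comes from Thomas-Fermi-Dirac (TFD) theory, which is the case $\eps=0$. For $w\ge0$ let
$$
g(w)=\Big(\frac{4+\sqrt{1+15w}}{5}\Big)^3
$$
be the solution $t\ge1$ of $F'(t)=w$. The neutral TFD potential is the unique function $\varphi\ge0$ which vanishes at infinity and solves
\begin{equation}\label{eq:TFD}
-\Delta\varphi=4\pi\Big(\sum_j z_j\delta_{x_j}-g(\varphi)\1_\Omega\Big),\qquad \Omega=\{\varphi>0\}.
\end{equation}
The set $\Omega$ is bounded, and the density $g(\varphi)\1_\Omega$ jumps from $1$ to $0$ at its boundary \cite{Benguria}, \cite[Section VI]{Lieb-81}. We denote by $\Cp(\Omega)$ the Newtonian capacity, normalized so that the capacity of a ball is its radius. The second object is the number
$$
\ee=3\Big(\frac{9\pi}{5}\Big)^{1/3}\Big(\frac\eps4\Big)^{2/3}.
$$
By a theorem of Chodosh and Gianocca \cite{ChoGia}, it is the least energy per unit mass in the liquid drop model with surface tension $\eps/4$.

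Let $d$ be the signed distance to $\partial\Omega$, negative in $\Omega$. For $0<a<1$ we call a molecule {\em $a$-regular} if
\begin{itemize}
\item[(A1)] $z_j\ge a$, the balls $B(x_j,2a)$ are disjoint and lie in $\Omega$, and $\Omega\subset B(0,1/a)$;
\item[(A2)] $d$ is of class $C^4$ on $\{|d|<a\}$, with norm at most $1/a$;
\item[(A3)] $\varphi\ge a\min\{d^2,1\}$ in $\Omega$.
\end{itemize}
There is no upper bound on the charges. Every molecule for which $\Omega$ is a smooth open set is $a$-regular for some $a$. All atoms with $Z\ge Z_0>0$ are $a$-regular with the same $a$ (see Section \ref{sec:TFD}).

\begin{theorem}[Maximal ionization]\label{thm:main}
For all $a,\kappa\in(0,1)$ there is $\eps_0>0$ such that the following holds for all $\eps\le\eps_0$ and all $a$-regular molecules. The problem \eqref{eq:problem} has a minimizer if
$$0<N\le Z+(1-\kappa)\,\ee\Cp(\Omega),$$
and it has none if
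$$N\ge Z+(1+\kappa)\,\ee\Cp(\Omega).$$
\end{theorem}

In the original units, with $c^{\rm TF}$ and $c^{\rm D}$ fixed and $c^{\rm W}\to0$, this reads
$$
N_c-Z=\Big(\frac38\Big(\frac{9\pi}5\Big)^{1/3}+o(1)\Big)\frac{(c^{\rm D})^{5/3}(c^{\rm W})^{1/3}}{(c^{\rm TF})^{4/3}}\,\Cp(\Omega).
$$
The error is uniform as the nuclear charges grow within a regular family. For such families and small $\eps$, the formula thus gives the leading term in the large-charge problem for molecules raised in \cite{FNV}. For an atom, $\Omega$ is a ball whose radius $R^{\rm TFD}(Z)$ is bounded in $Z$, and we obtain

\begin{corollary}[Sharp ionization bound]\label{cor:atoms}
Let $K=1$. For every $Z_0>0$ we have $N_c=Z+(1+o(1))\,\ee R^{\rm TFD}(Z)$ as $\eps\to0$, uniformly in $Z\ge Z_0$. Moreover,
$$\lim_{\eps\to0}\ \sup_{Z>0}\,(N_c-Z)=0.$$
In particular, given $c^{\rm TF},c^{\rm D}>0$, there is $c_0>0$ such that for $c^{\rm W}\le c_0$ every atomic minimizer satisfies $N<Z+1$ in the original units.
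\end{corollary}

The mechanism is the following. An excess charge $Q$ spreads over $\partial\Omega$ as on a conductor, so adding more charge costs $Q/\Cp(\Omega)$ per unit. Charge can also stay at infinity in the form of droplets, which costs $\ee$ per unit. Binding ends when the two costs agree. This is made precise by

\begin{theorem}[Charging energy]\label{thm:energy}
Let
$$
h(Q)=\begin{cases}\dfrac{Q^2}{2\Cp(\Omega)}&\text{if }Q\le\ee\Cp(\Omega),\\[2mm] \ee Q-\frac12\ee^2\Cp(\Omega)&\text{if }Q\ge\ee\Cp(\Omega).\end{cases}
$$
For all $a\in(0,1)$ and $L>0$ we have
$$E(Z+Q)=E(Z)+h(Q)+o(\ee^2)\qquad\text{as }\eps\to0,$$
uniformly for $|Q|\le L\ee$ and for $a$-regular molecules.
\end{theorem}

The main difficulty is the size of the effect. It is of order $\eps^{4/3}$, while the surface energy is of order $\eps$ and the correction to TFD theory from the cores is of order $\eps\sum_j z_j^2$. Moreover, the functional is not convex, and a corrugation of the surface on the scale $\eps^{1/3}$ would change the potential by as much as $\ee$. We remove the cores by dividing $\sqrt\rho$ by a reference function which solves the TFDW equation near the nuclei and equals $1$ outside $\Omega$. The quotient has a double-well energy, whose surface term can be bounded from below with an error $O(\eps^{3/2})$. To pass from the energy to nonexistence we use the averaging over half-spaces of Frank, Killip and Nam \cite{FKN}, in the exterior form introduced in \cite{FNV}.

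The closest earlier work concerns the liquid drop model with one point nucleus. There Deng, Hu and Luo \cite{DHL} found the exact threshold. For large $Z$ their excess charge is asymptotic to $3(27Z/20)^{1/3}$, which is again the optimal energy per unit mass times a radius. Aguirre Salazar, Alama and Bronsard \cite{AAB-21} derived the liquid drop model from TFDW theory, and the convergence of the atomic threshold in that limit is proved in \cite{DHL}. In our units these results concern charges $Z$ of order $\eps$, where the electron cloud is a single incompressible drop. We treat charges of order one or arbitrarily large, and molecules.

Our results fall short of the full sharp conjecture. They say nothing about Schr\"odinger theory. We do not compute $\eps_0$, so we cannot assert that it covers the value $\eps\approx0.23$ given by the usual constants with $c^{\rm W}=1/18$. Also, \eqref{eq:TFD} is an obstacle problem, whose free boundary may have singular points \cite{Caffarelli}, for instance when two TFD atoms just touch. Such molecules are excluded.

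\subsection*{Organization} Section \ref{sec:drop} treats droplets without nuclei, and Section \ref{sec:exterior} contains the exterior estimate. In Section \ref{sec:TFD} we construct the reference function, and in Section \ref{sec:split} we use it to rewrite the energy. Matching upper and lower bounds are derived in Section \ref{sec:energy}. The main results are proved in Section \ref{sec:proof}.

\subsection*{Notations} The positive constants $C,c$ depend only on $a$, and on further parameters if these appear as indices. We always take $\eps$ small. The symbol $o(1)$ refers to $\eps\to0$ with $a$ and all auxiliary parameters fixed. It is uniform in the molecule and in the densities involved. We write $B_r=B(0,r)$, and $\cE_0$, $E_0$ for $\cE$, $E$ with $V=0$. We put
$$\cS(\psi)=\int\big(\eps^2|\nabla\psi|^2+F(\psi^2)\big).$$
We often use the following inequality, as in \cite{FefSec}, whose constant is optimal for each $\eta$:
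\begin{equation}\label{eq:FS}
\Big|\int f\eta\Big|\le(2\pi)^{-1/2}\|\nabla f\|_{L^2}\,\fD(\eta)^{1/2}.
\end{equation}
Moving part of a trial state to infinity gives the standard bound
\begin{equation}\label{eq:subadd}
E(N)\le E(N-m)+E_0(m),\qquad 0\le m\le N.
\end{equation}

\section{Liquid drops}\label{sec:drop}

By \cite[Corollary 1.2]{ChoGia}, every set $D$ of finite measure and perimeter satisfies $|\partial D|+\fD(\1_D)\ge3(9\pi/5)^{1/3}|D|$, with equality for balls of volume $5/2$. By scaling,
\begin{equation}\label{eq:gamow}
\frac\eps4|\partial D|+\fD(\1_D)\ge\ee|D|,
\end{equation}
with equality for balls of volume $5\eps/8$. We transfer this to TFDW theory by the method of Modica and Mortola \cite{Modica}; see also \cite{AAB-21}. The optimal transition profile is
$$q(s)=\big(1+\exp(2s/3)\big)^{-3/2}.$$
It satisfies $q'=-F(q^2)^{1/2}$, converges exponentially to $1$ and $0$ at $\mp\infty$, and has energy
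\begin{equation}\label{eq:tension}
\int_\R\big(q'^2+F(q^2)\big)=2\int_0^1t(1-t^{2/3})\d t=\frac14.
\end{equation}

We will cut densities along layers of width $\eps$. Let $\chi_i\ge0$ satisfy $\sum\chi_i^2=1$ and $\sum|\nabla\chi_i|^2\le C\eps^{-2}$, and let $A$ be the set where some $\chi_i$ lies in $(0,1)$. The IMS formula and the bound $F(\chi^2t)\le\chi^2(F(t)+t)$ for $0\le\chi\le1$ give, pointwise,
\begin{equation}\label{eq:IMS}
\sum_i\big(\eps^2|\nabla(\chi_i\psi)|^2+F(\chi_i^2\psi^2)\big)\le\eps^2|\nabla\psi|^2+F(\psi^2)+C\psi^2\1_A.
\end{equation}

We also use Onsager's smearing \cite{Onsager}. Let $\omega$ be a smooth radial probability density supported in $B_1$, let $\omega_\ell=\ell^{-3}\omega(\cdot/\ell)$, and put
$$\fD_\ell(f)=\fD(f)-\fD(f*\omega_\ell).$$
This quadratic form is nonnegative, since $|\int\omega_\ell(x)\exp(ip\cdot x)\d x|\le1$. By Newton's theorem its kernel, which replaces $|x|^{-1}$, is nonnegative, vanishes for $|x|\ge2\ell$, and is at least $|x|^{-1}-C/\ell$.

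\begin{lemma}\label{lem:drop}
{\rm (i)} For all $m\ge0$ we have $E_0(m)\le(1+o(1))\,\ee m+C\eps^{5/3}$.

{\rm (ii)} For fixed $\ell>0$ and all $\rho\ge0$ with $\sqrt\rho\in H^1(\R^3)$ we have
$$\cS(\sqrt\rho)+\fD_\ell(\rho)\ge(1-o(1))\,\ee\int\rho.$$
In particular, $E_0(m)\ge(1-o(1))\,\ee m$.
\end{lemma}

\begin{proof}
(i) Let $\rho_r(x)=q((|x|-r)/\eps)^2$, and let $r_*$ be the radius of a ball of volume $5\eps/8$. Since $r_*\gg\eps$, we get from \eqref{eq:tension} and the equality case in \eqref{eq:gamow} that
$$\cE_0(\rho_{r_*})=(1+o(1))\,\ee\int\rho_{r_*}.$$
As $r$ decreases from $r_*$ to $-\infty$, the mass of $\rho_r$ takes all smaller positive values, and the energy stays below $C\eps^{5/3}$. The claim follows by subadditivity.

(ii) Fix $T\ge1$ and localize with \eqref{eq:IMS} to a grid of cubes of side $T\eps^{1/3}$. For a suitable translate of the grid, the error is at most $CT^{-1}\ee\int\rho$. We drop the interaction between different pieces, which is nonnegative. On each piece $\fD_\ell\ge(1-o(1))\fD$. Since $T$ is arbitrary, it suffices to show that $\cE_0(\psi^2)\ge(1-o(1))\,\ee M$ when $\psi\ge0$ is supported in a cube of side $2T\eps^{1/3}$ and $M=\int\psi^2$.

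We may assume that $\cE_0(\psi^2)\le\ee M$. Fix a small $\theta>0$. From
$$\psi^2\le(1+\theta)^2\1(\psi>1-\theta)+C_\theta F(\psi^2)$$
we obtain $|\{\psi>1-\theta\}|\ge(1-C\theta-o(1))M$. In particular, $M\le CT^3\eps$. The set $S=\{\theta<\psi\le1-\theta\}$ has measure at most $C_\theta\ee M$, and so $\fD(\1_S)\le C|S|^{5/3}=o(\ee)M$. By the coarea formula and \eqref{eq:tension},
$$
\cS(\psi)\ge2\eps\int_\theta^{1-\theta}t(1-t^{2/3})\,|\partial\{\psi>t\}|\d t\ge(1-C\theta)\frac\eps4|\partial D|,
$$
where $D=\{\psi>t_0\}$ for some $t_0\in(\theta,1-\theta)$. Since $\1_D\le(1-\theta)^{-2}\psi^2+\1_S$, we also have
$$\fD(\1_D)\le(1+C\theta)\fD(\psi^2)+o(\ee)M.$$
Thus \eqref{eq:gamow} gives $\cE_0(\psi^2)\ge(1-C\theta-o(1))\,\ee M$, and $\theta$ is arbitrary.
\end{proof}

\section{Exterior $L^1$-estimate}\label{sec:exterior}

The first lemma is a version of \cite[Lemma 3.2]{FNV} in which we keep track of $\eps$. It holds for every molecule.

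\begin{lemma}\label{lem:half}
Let $\rho$ be a minimizer, let $R\ge2\eps$, and put $\Phi_R=V-(\rho\1_{B_R})*|x|^{-1}$. Then, with a universal constant $C$,
$$
\Big(\int_{|x|>6R}\rho\Big)^2\le C\Big(\eps+\sup_{|x|\ge2R}|x|\,[\Phi_R(x)]_+\Big)\int_{|x|>2R}\rho.
$$
\end{lemma}

\begin{proof}
Let $\chi(t)=\sin(\pi t/2)$ on $[0,1]$, extended by $0$ and $1$. For $\nu\in\mathbb S^2$ and $s\ge2R$ put $\chi_2(x)=\chi((\nu\cdot x-s)/\eps)$ and $\chi_1=(1-\chi_2^2)^{1/2}$. By \eqref{eq:subadd} we have $\cE(\rho)\le\cE(\chi_1^2\rho)+\cE_0(\chi_2^2\rho)$. Using \eqref{eq:IMS} and the fact that $\chi_1=1$ on $B_R$, we find that
\begin{equation}\label{eq:binding}
\iint_{|x|,|y|>6R}\frac{\chi_2^2(x)\chi_1^2(y)\rho(x)\rho(y)}{|x-y|}\d x\d y\le\int\Phi_R\chi_2^2\rho+C\int_{s<\nu\cdot x<s+\eps}\rho.
\end{equation}
We integrate over $s\in(2R,\infty)$. The function $\Theta(p)=\int_{2R}^\infty\chi((p-s)/\eps)^2\d s$ is nondecreasing, satisfies $0\le\Theta(p)\le p_+$, and has slope $1$ for $p\ge2R+\eps$. Hence the right side of \eqref{eq:binding} yields the right side of the claim. On the left side we symmetrize in $x$ and $y$ and use $\alpha(1-\beta)+\beta(1-\alpha)\ge|\alpha-\beta|$ for $\alpha,\beta\in[0,1]$. This gives the lower bound
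$$
\frac12\iint_{|x|,|y|>6R}\frac{|\Theta(\nu\cdot x)-\Theta(\nu\cdot y)|}{|x-y|}\rho(x)\rho(y)\d x\d y.
$$
If $|x|\ge|y|$, then $x\cdot(x-y)\ge0$. Therefore the directions with $\nu\cdot x\ge|x|/2$ and $\nu\cdot(x-y)\ge|x-y|/2$ contain a spherical cap of fixed size. For these directions and $|x|>6R$,
$$\Theta(\nu\cdot x)-\Theta(\nu\cdot y)\ge\min\Big\{\frac{|x-y|}2,\frac{|x|}2-2R-\eps\Big\}\ge\frac{|x-y|}{24}.$$
Averaging over $\nu$ completes the proof.
\end{proof}

We deduce a rough bound, which will be used for small $Z$.

\begin{lemma}\label{lem:smallZ}
If $K=1$, $Z\le1$ and $E(N)$ has a minimizer, then $N\le C(Z+\eps)$ with a universal constant $C$.
\end{lemma}

\begin{proof}
We may assume that $x_1=0$ and $N\ge Z+\eps$. By Lemma \ref{lem:drop} we have $E(N)\le CN$. We combine this with $F(t)\ge t^{5/3}/2-Ct$ and the lower bound $-CZ^{7/3}$ on the Thomas-Fermi energy \cite{Lieb-81}, and obtain $\int\rho^{5/3}\le CN$. By H\"older's inequality, the mass in $B_{12\eps}$ is at most $C\eps^{6/5}N^{3/5}\le N/2$. Now Lemma \ref{lem:half} with $R=2\eps$ gives $N^2\le C(\eps+Z)N$.
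\end{proof}

The next lemma says that the total charge of a minimizer can be read off from a Coulomb norm. Thus no substantial charge can sit far away.

\begin{lemma}\label{lem:exterior}
Consider an $a$-regular molecule. Let $\sigma\in L^1\cap L^{6/5}$ be supported in $\overline\Omega$, with $\int\sigma=Z$ and $\sigma*|x|^{-1}=V$ outside $\Omega$. Let $\rho$ be a minimizer of mass $Z+Q$ and put $\eta=\rho-\sigma$. Then for every $\ell\le1/2$ and every measure $\lambda\ge0$ supported in $\{d\le a\}$,
$$Q\le\lambda(\R^3)+C\big(\eps+\fD(\eta*\omega_\ell-\lambda)^{1/2}\big).$$
\end{lemma}

\begin{proof}
Let $R=a^{-1}+4$, $\tilde\eta=\eta*\omega_\ell$ and $b=\fD(\tilde\eta-\lambda)^{1/2}$. Outside $B_{R-3}$ we have $\lambda=0$ and $\tilde\eta=\rho*\omega_\ell\ge0$. Hence \eqref{eq:FS}, with a cut-off function supported in this region, gives
\begin{equation}\label{eq:annulus}
\int_{R\le|x|\le6R}\rho\le Cb.
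\end{equation}
Let $0\le f\le1$ be smooth, equal to $1$ on $B_{R+1/2}$ and supported in $B_{R+1}$. For $|x|\ge2R$ the function $f_x(y)=|x|f(y)/|x-y|$ is nonnegative and bounded in $C^1$, uniformly in $x$. By the mean value property, $f_x*\omega_\ell=f_x$ on $B_R$. Therefore
$$
|x|\Phi_R(x)=-\int_{B_R}f_x\eta=-\int f_x\tilde\eta+\int_{|y|\ge R}(f_x*\omega_\ell)\rho\le-\int f_x\d\lambda+Cb\le Cb.
$$
Together with \eqref{eq:annulus} and Lemma \ref{lem:half}, this gives $\int_{|x|\ge R}\rho\le C(\eps+b)$. Finally,
\begin{equation*}
Q=\int f\tilde\eta+\int(1-f)\tilde\eta\le\lambda(\R^3)+Cb+\int_{|x|\ge R}\rho.\qedhere
\end{equation*}
\end{proof}

\section{Thomas-Fermi-Dirac theory and the cores}\label{sec:TFD}

We start with some elementary facts. Differentiating $\log g$, one checks that on $w>0$
\begin{equation}\label{eq:g}
g(w)w^{-3/2}\ \text{is decreasing},\qquad g(w)(w+2)^{-5/4}\ \text{is increasing}.
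\end{equation}
Also, $g(w)\ge(3w/5)^{3/2}$. We use the Keller-Osserman bound: if $\Delta v\ge cv_+^{3/2}$ in $B(x,s)$, then $v(x)\le Cs^{-4}$. It gives
\begin{equation}\label{eq:KO}
\varphi(x)\le C\max_j|x-x_j|^{-4}.
\end{equation}
Hence $\varphi$, $\nabla\varphi$ and $\Delta\varphi$ are bounded outside the balls $B(x_j,a/4)$. Since $\varphi\ge0$ vanishes on $\partial\Omega$, Harnack's inequality gives $\varphi\le Cd^2$ on $\{|d|<a\}$.

For an atom at the origin, $\varphi$ is radial and $\Omega$ is a ball. By the comparison principle its radius $R=R^{\rm TFD}(Z)$ increases with $Z$. Integrating $(r\varphi)''\ge4\pi r$ inwards from $r=R$, we obtain $\varphi\ge(4\pi/3)(R-r)^2$. In view of \eqref{eq:KO}, $R$ is bounded. So all atoms with $Z\ge Z_0$ are $a$-regular for one value of $a$. For a molecule with smooth $\Omega$, the Hessian of $\varphi|_\Omega$ on $\partial\Omega$ is $4\pi\,n\otimes n$, where $n$ is the outer normal. This implies (A3) for small $a$.

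From now on the molecule is $a$-regular. We modify the TFD solution near the nuclei so that it solves the TFDW equation there. The point is that the errors do not depend on the charges.

\begin{lemma}[Reference state]\label{lem:core}
There are functions $\psi_1\ge1$ and $\varphi_1$ with the following properties. Put $\rho_1=\psi_1^2$, and define $r_1$ and $r_2$ by
$$
-\eps^2\Delta\psi_1+F'(\rho_1)\psi_1=(\varphi_1-r_1)\psi_1,\qquad-\Delta\varphi_1=4\pi\Big(\sum_jz_j\delta_{x_j}-\rho_1\1_\Omega-r_2\Big).
$$
\begin{itemize}
\item[(i)] Outside the balls $B(x_j,a)$ we have $\rho_1=g(\varphi)$, $\varphi_1=\varphi$, $r_2=0$ and $|r_1|\le C\eps^2\1_\Omega$. In particular, $\rho_1=1$ outside $\Omega$.
\item[(ii)] In $B(x_j,a)$ the function $\psi_1$ is Lipschitz and $\rho_1\ge1+c$.
\item[(iii)] In $B(x_j,a/2)$ we have $r_1=r_2=0$. For $a/2\le|x-x_j|\le a$ we have $\rho_1\le C$ and $|r_1|+|r_2|\le C\eps$.
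\end{itemize}
\end{lemma}

\begin{proof}
We work near one nucleus, with $x_j=0$, $z=z_j$, $r=|x|$ and $B=B_a$. By (A3) we have $\varphi\ge c$ in $B$. Moreover,
\begin{equation}\label{eq:phi-core}
c\,r^{-2}\min\{zr,1\}\le\varphi\le z/r+C\qquad\text{in }B.
\end{equation}
The upper bound holds because $\varphi-z/r$ is subharmonic. For the lower bound it suffices to consider small $r$. Let $z'=\min\{z,1/r\}$, and let $w$ solve $\Delta w=4\pi(g(z'/|y|)-z'\delta_0)$ in $\{|y|<2r\}$ with zero boundary values. Since $w\le z'/|y|$, the function $w-\varphi$ is subharmonic where it is positive. Thus
$$\varphi(x)\ge w(x)\ge\frac{z'}{2r}-C(z'^{3/2}r^{1/2}+r^2)\ge\frac{z'}{4r}.$$

Let $\tilde F=F\1_{[1,\infty)}$, which is convex and $C^1$. Let $\fD_B$ be the Coulomb energy with the Dirichlet Green function of $B$. By the direct method, the functional
$$\int_B\big(\eps^2|\nabla\psi|^2+\tilde F(\psi^2)-\varphi\psi^2\big)+\fD_B(\psi^2-g(\varphi))$$
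has a nonnegative minimizer among all $\psi\in H^1(B)$ with $\psi=g(\varphi)^{1/2}$ on $\partial B$. It solves
\begin{equation}\label{eq:system}
\eps^2\Delta\psi=(\tilde F'(\psi^2)-\Phi)\psi,\qquad\Delta\Phi=4\pi(\psi^2-z\delta_0),\qquad\Phi=\varphi\ \text{on }\partial B.
\end{equation}
By elliptic regularity $\psi$ is positive and Lipschitz, and both $\psi$ and $\Phi$ are $C^2$ away from the origin. We compare $\Phi$ with the functions $\varphi_\tau=\tau(\varphi+2)-2$, which are positive in $B$ for $\tau$ close to $1$. By \eqref{eq:g},
\begin{equation}\label{eq:tau}
g(\varphi_\tau)\le\tau^{5/4}g(\varphi)\ \text{ if }\tau\le1,\qquad g(\varphi_\tau)\ge\tau^{5/4}g(\varphi)\ \text{ if }\tau\ge1.
\end{equation}

\smallskip\noindent
{\bf Step 1.} We bound $\Phi$ from below, following an idea of Benguria and Lieb \cite{BenLie}. The function
$$P(\psi)=(1-\eps)\tilde F'(\psi^2)+\eps\psi^{4/3}-80\eps$$
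is convex in $\psi$, with $P'(\psi)\ge\frac43\eps\psi^{1/3}$. Since $\tilde F'(\psi^2)\ge\frac43\psi^{4/3}-5$, we have
$$\tilde F'(\psi^2)-P(\psi)\ge\eps\big(\tfrac13\psi^{4/3}+75\big)\ge10\eps\psi^{2/3}.$$
On the set where $P(\psi)>\Phi$, Kato's inequality and \eqref{eq:system} therefore give
$$\Delta(P(\psi)-\Phi)\ge\big(\tfrac{40}3-4\pi\big)\psi^2\ge0.$$
This set stays away from $\partial B$ and from the origin, so it is empty. Consequently,
$$\Psi:=\frac{\Phi+80\eps}{1-\eps}\ge\tilde F'(\psi^2)\ge0\qquad\text{and}\qquad\psi^2\le g(\Psi).$$
Take $\tau=(1-\eps)^4$. Where $\varphi_\tau>\Psi$, we get from \eqref{eq:tau} that
$$\Delta\Psi\le\frac{4\pi g(\varphi_\tau)}{1-\eps}\le4\pi\tau g(\varphi)=\Delta\varphi_\tau.$$
Since $\varphi_\tau\le\Psi$ on $\partial B$ and near the origin, this holds in all of $B$. Using $\varphi\ge c$ and \eqref{eq:g}, we conclude that
\begin{equation}\label{eq:step1}
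\Phi\ge(1-C\eps)\varphi\ge c,\qquad\psi^2\le(1+C\eps)g(\Phi).
\end{equation}
Where $\tilde F'(\psi^2)<\inf_B\Phi$, the function $\psi$ is superharmonic. So by the minimum principle this set is empty as well. Hence $\psi^2\ge1+c$, and we may replace $\tilde F$ by $F$ in \eqref{eq:system}.

\smallskip\noindent
{\bf Step 2.} We show that
\begin{equation}\label{eq:step2}
\Phi\le Cr^{-4},\qquad|\nabla\Phi|\le C\Phi/r\qquad\text{in }B.
\end{equation}
The first bound is obtained as in \cite{BenLie,Solovej-90}. Since $\psi>0$, the operator $-\eps^2\Delta+F'(\psi^2)-\Phi$ is nonnegative on $H^1_0(B)$. Let $0<|x_0|\le a/2$ and $s=|x_0|/4$, and let $\zeta$ be the normalized Dirichlet ground state of $B_s$. We test with translates of $\zeta$ and use $F'(\psi^2)\le\frac53\psi^{4/3}$ and Jensen's inequality. This gives
$$\Phi*\zeta^2\le\tfrac53(\psi^2*\zeta^2)^{2/3}+\pi^2\eps^2s^{-2}\qquad\text{in }B(x_0,2s).$$
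As $\Delta(\Phi*\zeta^2)=4\pi\psi^2*\zeta^2$ in this ball, the Keller-Osserman bound applies to $\Phi*\zeta^2-\pi^2\eps^2s^{-2}$. By subharmonicity, $\Phi(x_0)\le(\Phi*\zeta^2)(x_0)\le Cs^{-4}$. The maximum principle extends the bound to $a/2\le r\le a$.

Now \eqref{eq:step1} gives $0\le\Delta\Phi\le C\Phi^{3/2}\le C\Phi/r^2$ for $r>0$. The gradient bound follows from Harnack's inequality and interior estimates. Near $\partial B$ we use instead that $\Phi-\varphi$ has zero boundary values and a bounded Laplacian.

\smallskip\noindent
{\bf Step 3.} We show that
\begin{equation}\label{eq:step3}
\psi^2\ge(1-C\eps)g(\Phi)\qquad\text{for }\eps/z\le r\le a.
\end{equation}
Let $\Gamma=g(\Phi)^{1/2}$. By \eqref{eq:step2} and $\Delta\Phi\ge0$, we have $|\nabla\Gamma|\le C\Gamma/r$ and $\Delta\Gamma\ge-C\Gamma/r^2$. Fix $x_0$ in the stated range, and put $s=|x_0|/2$ and $p(x)=1-|x-x_0|^2/s^2$. In $B\cap B(x_0,s)$,
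$$\Delta(p^2\Gamma)\ge s^{-2}\Gamma\,(8-Cp-Cp^2)\ge-Cs^{-2}p^2\Gamma.$$
Let $M$ be the maximum of $p^2\Gamma/\psi$ over the closure of this set. If $M\le1$, then \eqref{eq:step3} holds at $x_0$. Otherwise the maximum is attained at an interior point $x_*$, because $\Gamma=\psi$ on $\partial B$. At $x_*$ we have $M\Delta\psi\ge\Delta(p^2\Gamma)\ge-Cs^{-2}M\psi$, and hence
$$F'(\psi^2)\ge\Phi-C\eps^2s^{-2}\ge(1-C\eps)\Phi.$$
In the last step we used $s^2\Phi(x_*)\ge c\eps$, which follows from \eqref{eq:phi-core} and \eqref{eq:step1}. By \eqref{eq:g} we get $\psi^2\ge(1-C\eps)\Gamma^2$ at $x_*$. Thus $M^{-2}\ge1-C\eps$, which implies \eqref{eq:step3} at $x_0$.

\smallskip\noindent
{\bf Step 4.} We bound $\Phi$ from above. Choose $\tau=1+C_1\eps$ such that $\tau^{1/4}(1-C\eps)\ge1$, with $C$ from \eqref{eq:step3}. By \eqref{eq:phi-core}, on $\{r<\eps/z\}$ the function $\tau g(\varphi)$ is bounded by
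$$n(x)=C(z/r)^{3/2}\1(r<\eps/z),\qquad\text{and}\qquad\bar n:=\int n\le C\eps^{3/2}.$$
By Newton's theorem, $\chi=\bar n/r-n*|x|^{-1}$ is nonnegative and vanishes for $r\ge\eps/z$. Consider $f=\Phi+\chi-\varphi_\tau$. For $0<r<\eps/z$ we have $\Delta f\ge4\pi(n-\tau g(\varphi))\ge0$. Where $r>\eps/z$ and $f>0$, the bounds \eqref{eq:step3} and \eqref{eq:tau} give
$$\Delta\Phi\ge4\pi(1-C\eps)\tau^{5/4}g(\varphi)\ge\Delta\varphi_\tau.$$
Moreover, $f\le0$ on $\partial B$, and $f\to-\infty$ at the origin because $\bar n<(\tau-1)z$. Hence $f\le0$ in $B$, and so $\Phi\le\varphi_\tau$.

\smallskip\noindent
{\bf Step 5.} For $a/4\le r\le a$ we have shown that $\Phi-\varphi$ and $\psi^2-g(\varphi)$ are $O(\eps)$. By \eqref{eq:system}, so are $\Delta(\Phi-\varphi)$ and $\eps^2\Delta\psi$. By interior estimates, so are $\nabla(\Phi-\varphi)$ and $\eps^2\nabla\psi$ for $a/2\le r\le3a/4$. Let $0\le\xi\le1$ be smooth, equal to $1$ on $B_{a/2}$ and supported in $B_{3a/4}$. In $B$ we define
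$$\psi_1=\xi\psi+(1-\xi)g(\varphi)^{1/2},\qquad\varphi_1=\xi\Phi+(1-\xi)\varphi.$$
Then (ii) and (iii) hold. Outside the balls we take $\psi_1=g(\varphi)^{1/2}$ and $\varphi_1=\varphi$. There $r_1=\eps^2\Delta\psi_1/\psi_1$, and (i) follows from the bounds on $\varphi$, $\nabla\varphi$ and $\Delta\varphi$.
\end{proof}

\section{Splitting the surface from the cores}\label{sec:split}

Let $k=\rho_1^{1/3}$ and $\sigma=\rho_1\1_\Omega+r_2$. Then $V=\varphi_1+\sigma*|x|^{-1}$. Since $\varphi_1$ vanishes outside $\Omega$, we have $\int\sigma=Z$, and $\sigma$ is admissible in Lemma \ref{lem:exterior}. To a density $\rho$ of mass $Z+Q$ we associate
$$u=\sqrt\rho/\psi_1,\qquad\eta=\rho-\sigma.$$
Thus $\int\eta=Q$, and $\eta=\rho=u^2$ outside $\Omega$. We introduce
$$A(t)=t^{5/3}-1-\tfrac53(t-1),\qquad\cA(u)=\int_\Omega\min\{d^2,1\}A(u^2),$$
and note that $A(t)\ge c\min\{(t-1)^2,|t-1|\}$. The following lemma uses the ground state substitution, which is familiar in nonlinear problems from \cite{LasMir}.

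\begin{lemma}\label{lem:split}
There is a number $E_1$, independent of $\rho$ and of its mass, such that
\begin{align}
\cE(\rho)=E_1&+\int\Big(\eps^2k^3|\nabla u|^2+k^4F(u^2)+k^4(k-1)A(u^2)\Big)\nonumber\\
&+\fD(\eta)-\int r_1\rho_1(u^2-1).\label{eq:identity}
\end{align}
Moreover,
\begin{equation}\label{eq:coercive}
\cE(\rho)\ge E_1+(1-C\eps^2)\cS(u)+c\cA(u)+\fD(\eta)-C\eps^2.
\end{equation}
\end{lemma}

\begin{proof}
Expanding the Coulomb energy, we have
$$-\int V\rho+\fD(\rho)=-\int\varphi_1\rho+\fD(\eta)-\fD(\sigma).$$
An integration by parts and the equation for $\psi_1$ give
$$\eps^2\int|\nabla\sqrt\rho|^2-\int\varphi_1\rho=\eps^2\int\rho_1|\nabla u|^2-\int(F'(\rho_1)+r_1)\rho.$$
A direct computation shows that
$$F(\rho)-F(\rho_1)-F'(\rho_1)(\rho-\rho_1)=k^4F(u^2)+k^4(k-1)A(u^2).$$
This proves \eqref{eq:identity} with
$$E_1=\int_\Omega\big(F(\rho_1)-\rho_1F'(\rho_1)-r_1\rho_1\big)-\fD(\sigma).$$

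By Lemma \ref{lem:core} and (A3), we have $k\ge1$ everywhere and $k-1\ge c\min\{d^2,1\}$ in $\Omega$. It remains to bound the last term in \eqref{eq:identity}. On the shells $a/2\le|x-x_j|\le a$ we use $\eps|t-1|\le\theta A(t)+C_\theta\eps^2$ with a small fixed $\theta$. In $\Omega$ outside the balls $B(x_j,a)$ we use $\eps^2|t-1|\le C\eps^2(1+F(t))$. This gives \eqref{eq:coercive}.
\end{proof}

\section{Energy estimates}\label{sec:energy}

We measure energies relative to
$$E_*=E_1+\frac\eps4|\partial\Omega|.$$
Recall that $\ee^2$ is of order $\eps^{4/3}$, so that errors of order $\eps^{3/2}$ are negligible.

\subsection{Upper bound}

\begin{lemma}\label{lem:upper}
For $|Q|\le L\ee$ we have
$$E(Z+Q)\le E_*+\frac{Q^2}{2\Cp(\Omega)}+C_L\eps^{5/3}.$$
\end{lemma}

\begin{proof}
Let $\mu=m\,{\rm d}S$ be the equilibrium probability measure of $\overline\Omega$, so that $\fD(\mu)=1/(2\Cp(\Omega))$. By (A2) and the Schauder estimates, $m$ is bounded in $C^1(\partial\Omega)$. We use normal coordinates $x=y+sn(y)$ with $y\in\partial\Omega$ and $|s|<a/2$. Their Jacobian is $1+O(|s|)$. For $|t|\le2L\ee$ let
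$$u(x)=q\Big(\frac{s-tm(y)}\eps\Big)\qquad\text{if }|s|\le a/4.$$
We put $u=\1_\Omega$ where $|d|\ge a/2$ and interpolate smoothly in between, which produces only exponentially small errors. Our trial state is $\rho=\rho_1u^2$.

We have $0\le k-1\le Cs^2$ in the layer, and $u-\1_\Omega$ decays exponentially on the scale $\eps$ for $|s|\ge C_L\ee$. By \eqref{eq:tension},
\begin{align*}
\int\big(\eps^2k^3|\nabla u|^2+k^4F(u^2)\big)&=\frac\eps4|\partial\Omega|+O(\eps\ee),\\
\int k^4(k-1)A(u^2)&=O(\ee^3).
\end{align*}
The last term in \eqref{eq:identity} is $O(\eps^2)$, because $u=1$ in the balls $B(x_j,a)$.

It remains to consider $\eta=\rho_1(u^2-\1_\Omega)-r_2$. For $f\in C_c^\infty(\R^3)$ and $|s|<a/2$ we have the trace bounds
\begin{align*}
\|f(\cdot+sn)\|_{L^2(\partial\Omega)}&\le C\|\nabla f\|_{L^2},\\
\|f(\cdot+sn)-f\|_{L^2(\partial\Omega)}&\le C|s|^{1/2}\|\nabla f\|_{L^2}.
\end{align*}
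On each normal line, $u^2$ differs from $\1(s<tm(y))$ by $O(\eps)$ in $L^1$. Together with $r_2=O(\eps)$, this gives
$$\Big|\int f\,(\eta-t\mu)\Big|\le C_L(\eps+\ee^{3/2})\|\nabla f\|_{L^2}\le C_L\eps\|\nabla f\|_{L^2}.$$
Hence $\int\eta=t+O(\eps)$, and by the optimality of \eqref{eq:FS} we get $\fD(\eta-t\mu)\le C_L\eps^2$. Thus $\fD(\eta)=t^2/(2\Cp(\Omega))+O(\eps\ee)$. By continuity we can choose $t=Q+O(\eps)$ such that $\int\eta=Q$.
\end{proof}

\subsection{Lower bound}

First we extract the surface energy, keeping the energy of everything which lies away from $\Omega$.

\begin{lemma}\label{lem:surface}
Assume that $\cE(\rho)\le E_*+\eps$. Then $\cS(u)+\cA(u)+\fD(\eta)\le C\eps$, and for $0<\delta<a/4$,
$$
\cE(\rho)\ge E_*+\int_{d>\delta}\big(\eps^2|\nabla u|^2+F(u^2)\big)+\fD(\eta)-C_\delta\eps^{3/2}.
$$
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:coercive}. For the second one we use a calibration. Let
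$$G(u)=2\int_0^{\min\{u,1\}}t(1-t^{2/3})\d t.$$
Then $\eps^2|\nabla u|^2+F(u^2)\ge\eps|\nabla G(u)|$. Moreover, $0\le G(u)\le u^2$ and $0\le\frac14-G(u)\le C(1-u^2)_+$. Take the vector field $\xi=\beta(d/\delta)\nabla d$, where $\beta\in C_c^\infty(-1,1)$ satisfies $0\le\beta\le1=\beta(0)$. Then
\begin{align}
\int_{|d|<\delta}\big(\eps^2|\nabla u|^2+F(u^2)\big)&\ge\eps\int G(u)\Div\xi\nonumber\\
&=\frac\eps4|\partial\Omega|+\eps\int\big(G(u)-\tfrac14\1_\Omega\big)\Div\xi\nonumber\\
&\ge\frac\eps4|\partial\Omega|-C_\delta\eps\,(I_-+I_+),\label{eq:calibration}
\end{align}
where
$$I_-=\int_{-a<d<0}(1-u^2)_+,\qquad I_+=\int_{0<d<a/2}u^2.$$
Since $(1-u^2)_+\le CA(u^2)^{1/2}$, the Cauchy-Schwarz inequality on $\{-a<d<-s\}$ gives
$$I_-\le Cs+C(\cA(u)/s)^{1/2}\qquad\text{for all }s>0.$$
Hence $I_-\le C\cA(u)^{1/3}$. Next, we apply \eqref{eq:FS} with a cut-off function which equals $1$ on $\{|d|\le a/2\}$ and is supported in $\{|d|<a\}$. In this region $\eta=\rho_1(u^2-\1_\Omega)$ and $\rho_1\le C$. We obtain
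$$I_+\le C\fD(\eta)^{1/2}+CI_-\le C\eps^{1/2}+C\cA(u)^{1/3}.$$
By Young's inequality, the error in \eqref{eq:calibration} is at most $c\cA(u)+C_\delta\eps^{3/2}$, with $c$ as in \eqref{eq:coercive}. Inserting this into \eqref{eq:coercive} proves the lemma.
\end{proof}

Now we divide the Coulomb energy into two parts. The short-range part goes to the droplets, and the long-range part gives the energy of the conductor. For $0<\delta<a/4$ let $\mu_\delta$ be the equilibrium measure of $\Omega_\delta=\{d\le3\delta\}$, normalized so that its potential $U_\delta$ equals $1$ on $\Omega_\delta$. Its total mass is $\Cp(\Omega_\delta)$, and $0\le U_\delta\le1$. By (A2) the equilibrium potential $U$ of $\overline\Omega$ is uniformly Lipschitz. Using $\min\{U/(1-C\delta),1\}$ as a trial function, we see that
\begin{equation}\label{eq:cap}
\Cp(\Omega_\delta)\le\Cp(\Omega)+C\delta.
\end{equation}

\begin{lemma}\label{lem:lower}
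Let $\rho$ have mass $Z+Q$, where $|Q|\le L\ee$, and assume that $\cE(\rho)\le E_*+L\ee^2$. Then for $0<\delta<a/4$ and all $t\le\ee$,
$$
\cE(\rho)\ge E_*+tQ-\frac{t^2}2\Cp(\Omega_\delta)+\fD(\eta*\omega_{\delta/2}-t\mu_\delta)-o(\ee^2).
$$
\end{lemma}

\begin{proof}
Lemma \ref{lem:surface} applies. By \eqref{eq:FS} with a cut-off function supported outside $\Omega$, the mass of $\rho$ in $\{\delta<d<2\delta\}$ is at most $C_\delta\eps^{1/2}$. So this region contains a layer $\{s<d<s+\eps\}$ with mass at most $C_\delta\eps^{3/2}$. Let $\chi$ increase from $0$ to $1$ across this layer, as in the proof of Lemma \ref{lem:half}. Put $\rho_+=\chi^2\rho$ and $M=\int\rho_+$. By \eqref{eq:IMS} and Lemma \ref{lem:surface},
$$\cE(\rho)\ge E_*+\cS(\sqrt{\rho_+})+\fD(\eta)-C_\delta\eps^{3/2}.$$

Let $\ell=\delta/2$ and $\tilde\eta=\eta*\omega_\ell$, so that $\fD(\eta)=\fD(\tilde\eta)+\fD_\ell(\eta)$. The function $\eta-\rho_+$ is nonnegative outside $\Omega$, and the support of $\rho_+$ has distance at least $2\ell$ from $\Omega$. Hence the cross term of $\rho_+$ and $\eta-\rho_+$ in $\fD_\ell$ is nonnegative. Since also $\fD_\ell(\eta-\rho_+)\ge0$, we have $\fD_\ell(\eta)\ge\fD_\ell(\rho_+)$. By Lemma \ref{lem:drop},
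\begin{equation}\label{eq:lower-1}
\cE(\rho)\ge E_*+(1-o(1))\,\ee M+\fD(\tilde\eta)-C_\delta\eps^{3/2}.
\end{equation}

Next, we write
$$\fD(\tilde\eta)=\fD(\tilde\eta-t\mu_\delta)+t\int U_\delta\tilde\eta-\frac{t^2}2\Cp(\Omega_\delta).$$
The function $(\eta-\rho_+)*\omega_\ell$ is supported in $\Omega_\delta$ and has integral $Q-M$. Therefore $Q-M\le\int U_\delta\tilde\eta\le Q$, and so $t\int U_\delta\tilde\eta\ge tQ-t_+M$. Inserting this into \eqref{eq:lower-1}, we obtain
\begin{align*}
\cE(\rho)\ge E_*&+tQ-\frac{t^2}2\Cp(\Omega_\delta)+\fD(\tilde\eta-t\mu_\delta)\\
&+(\ee-t_+-o(\ee))M-C_\delta\eps^{3/2}.
\end{align*}
The choice $t=\ee/2$ shows that $M\le C_L\ee$. Hence the second line is at least $-o(\ee^2)$ for every $t\le\ee$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:energy}]
We show that
\begin{equation}\label{eq:energy}
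E(Z+Q)=E_*+h(Q)+o(\ee^2)\qquad\text{for }|Q|\le L\ee.
\end{equation}
For $Q\le\ee\Cp(\Omega)$ the upper bound is Lemma \ref{lem:upper}. For larger $Q$ we combine this lemma with \eqref{eq:subadd} and Lemma \ref{lem:drop}, taking $m=Q-\ee\Cp(\Omega)$.

For the lower bound we apply Lemma \ref{lem:lower}, with a larger value of $L$, to a minimizing sequence. We take $t=\min\{Q/\Cp(\Omega),\ee\}$, for which $tQ-t^2\Cp(\Omega)/2=h(Q)$. By \eqref{eq:cap},
$$E(Z+Q)\ge E_*+h(Q)-(C_L\delta+o(1))\,\ee^2.$$
Since $\delta$ is arbitrary, \eqref{eq:energy} follows. Subtracting the case $Q=0$ gives the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
{\bf Nonexistence.} Let $\rho$ be a minimizer of mass $Z+Q$ with $Q\ge\ee\Cp(\Omega)$. First we show that $Q\le C\ee$. By \eqref{eq:subadd} and Lemmas \ref{lem:drop} and \ref{lem:upper},
\begin{equation}\label{eq:apriori}
\cE(\rho)\le E_*+2\ee Q+C\eps^{5/3}.
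\end{equation}
Lemma \ref{lem:exterior} with $\lambda=0$ gives
\begin{equation}\label{eq:QD}
Q\le C\big(\eps+\fD(\eta)^{1/2}\big).
\end{equation}
From \eqref{eq:coercive} and \eqref{eq:apriori} we have $\fD(\eta)\le2\ee Q+C\eps$, and so \eqref{eq:QD} implies $Q\le C\eps^{1/2}$. Then $\cE(\rho)\le E_*+\eps$ by \eqref{eq:apriori}. Now Lemma \ref{lem:surface} with $\delta=a/8$ gives the better bound $\fD(\eta)\le2\ee Q+C\eps^{3/2}$. Using \eqref{eq:QD} again, we obtain $Q\le C\ee$.

We can therefore apply \eqref{eq:energy}, which says that
$$\cE(\rho)=E_*+\ee Q-\tfrac12\ee^2\Cp(\Omega)+o(\ee^2).$$
Comparing this with Lemma \ref{lem:lower} for $t=\ee$ and using \eqref{eq:cap}, we find that
$$\fD(\eta*\omega_{\delta/2}-\ee\mu_\delta)\le(C\delta+o(1))\,\ee^2.$$
Lemma \ref{lem:exterior} with $\lambda=\ee\mu_\delta$, whose constant does not depend on $\delta$, now gives
$$Q\le\ee\big(\Cp(\Omega)+C\delta^{1/2}+o(1)\big).$$
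Note that $\Cp(\Omega)\ge2a$. Choosing first $\delta$ and then $\eps$ small, we conclude that $Q<(1+\kappa)\ee\Cp(\Omega)$.

\smallskip\noindent
{\bf Existence.} For $N\le Z$ a minimizer exists by the theorem of Lions \cite{Lions}. Let $N=Z+Q$ with $0<Q\le(1-\kappa)\ee\Cp(\Omega)$, and let $\rho_n$ be a minimizing sequence. Along a subsequence, $\sqrt{\rho_n}$ converges weakly in $H^1$ and almost everywhere to some $\sqrt\rho$. Let $m=N-\int\rho$. The usual splitting of the energy into the contributions of $\sqrt\rho$ and $\sqrt{\rho_n}-\sqrt\rho$ gives $E(N)\ge\cE(\rho)+E_0(m)$; see \cite{Lions,AAB-20}. By Lemma \ref{lem:drop},
\begin{equation}\label{eq:splitting}
E(N)\ge\cE(\rho)+(1-o(1))\,\ee m.
\end{equation}
If $m=0$, then $\rho$ is a minimizer. We assume that $m>0$ and derive a contradiction.

By \eqref{eq:energy} and \eqref{eq:splitting} we have $\cE(\rho)\le E_*+C\ee^2$. Lemma \ref{lem:surface} then gives $\cE(\rho)\ge E_*-C\eps^{3/2}$, and so $m\le C\ee$. The function $h$ is convex and $h'(Q)\le(1-\kappa)\ee$. Hence, by \eqref{eq:energy},
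\begin{equation}\label{eq:slope}
E(N)-E(N-s)\le(1-\kappa)\ee s+o(\ee^2)\qquad\text{for }0\le s\le C\ee.
\end{equation}
Taking $s=m$ and comparing with \eqref{eq:splitting}, we see that $m=o(\ee)$.

We now put the missing mass back into the bulk. Choose a ball of radius $a/8$ in $\{-a<d<-a/2\}$. On this ball $\psi_1$ and $\nabla\psi_1$ are bounded. Since $\cS(u)+\cA(u)\le C\eps$, the integrals of $\rho^{5/3}$ and $\eps^2|\nabla\sqrt\rho|^2$ over the ball are bounded, and $u^2-1$ is $o(1)$ in $L^1$ there. So we can find $\chi\ge0$, supported in the ball, with $\int\chi\rho=1$ and $\|\chi\|_{C^1}\le C$. The density $(1+t\chi)\rho$ has mass $N-m+t$, and
$$f(t)=\cE((1+t\chi)\rho)\qquad\text{satisfies}\qquad|f''(t)|\le C\quad\text{for }|t|\le c.$$
We have $f(0)\le E(N)$ and $f(t)\ge E(N-m+t)$. For fixed $\theta\in(0,1)$, Taylor's formula and \eqref{eq:slope} give
$$
\theta\ee f'(0)\le f(0)-f(-\theta\ee)+C\theta^2\ee^2\le(1-\kappa+C\theta)\,\theta\ee^2+o(\ee^2).
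$$
Choosing first $\theta$ and then $\eps$ small, we obtain $f'(0)\le(1-\kappa/2)\ee$. Since $m=o(\ee)$, it follows that
$$E(N)\le f(m)\le\cE(\rho)+(1-\kappa/2+o(1))\,\ee m.$$
This contradicts \eqref{eq:splitting} for small $\eps$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:atoms}]
The atoms with $Z\ge Z_0$ are $a$-regular for a common $a$, and $\Cp(\Omega)=R^{\rm TFD}(Z)$. So the first claim follows from Theorem \ref{thm:main}. Since $R^{\rm TFD}(Z)$ is bounded, $N_c-Z$ tends to $0$ uniformly for $Z\ge Z_0$. For $Z\le Z_0\le1$, Lemma \ref{lem:smallZ} gives $0\le N_c-Z\le C(Z_0+\eps)$ with a universal constant. Letting first $\eps\to0$ and then $Z_0\to0$ proves the second claim. The last claim follows because the unit of charge $(c^{\rm D}/2)^{3/2}$ does not depend on $c^{\rm W}$.
\end{proof}

\end{document}
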